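\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\TT}{\mathbb T}
\DeclareMathOperator{\arccosh}{arccosh}
\DeclareMathOperator{\erf}{erf}

\begin{document}

\noindent
{\bf The Angles of Quantum Signal Processing: Hamiltonian Simulation by the
Discrete Painlev\'e II Equation, and Single Angles in Polylogarithmic Time}

\vspace{5mm}
{\small
\begin{quote}
We give an explicit rule for the rotation angles of an optimal Hamiltonian
simulation circuit. They are $\arctan x_n$, where $x_n$ is obtained by running the
discrete Painlev\'e II equation $x_{n+1}+x_{n-1}=2nx_n/(\tau(1+x_n^2))$ backwards
from a small seed. The seed needs no tuning, and no polynomial has to be
constructed or factorised. For evolution time $\tau$ and error $\epsilon$ each
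angle costs a bounded number of arithmetic operations, and the whole computation
uses $O(\log(\tau/\epsilon))$ bits of memory. For a second solution of the same
equation, whose circuit also has the optimal order of length, any single angle can
be computed in time polynomial in $\log(\tau/\epsilon)$. The latter result extends
to standard targets for the sign function, eigenstate filtering, matrix inversion
and the Fermi--Dirac function.
\end{quote}}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

The rotation angles of a quantum signal processing circuit are at present found by
three kinds of numerical method. The first goes back to Low and Chuang \cite{LC17}
and was developed in \cite{GSLW,Ha,Yi}. It completes a target polynomial to a
unitary matrix polynomial and then removes one linear factor at a time. The second
searches for the angles by optimisation or iteration \cite{DMWL,DLNW}. The third
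rests on the observation of Alexis, Mnatsakanyan and Thiele \cite{AMT} that the
angles are an inverse nonlinear Fourier transform of the target. For a circuit of
length $d$ this has given a way to compute each angle separately, from a linear
system of size $O(d)$ \cite{ALMTW}. It has also given the best known bound for the
whole list, which is $O(d\log^2d)$ operations \cite{NSYL,NY,Pe}. All three methods
store and process arrays whose length is at least of order $d$.

Explicit angles are known for only a few targets. These include Chebyshev
polynomials, fixed point search \cite{YLC}, odd monomials \cite{KKR} and, in
variants of the model, some classical families of orthogonal polynomials \cite{BW}.
To our knowledge none are known for the evolution operator $e^{-i\tau H}$, which was
the original application. Finding these angles was recognised as an obstacle in
\cite{CMNRS}, and the optimal complexity of angle finding is one of the questions
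listed in the survey \cite{Li}. Some authors avoid the angles altogether, at the
price of additional qubits \cite{LLW,Al}, and others estimate them by extrapolation
\cite{NJ}. This leaves two questions. Is there an explicit rule for the angles of
optimal Hamiltonian simulation? And can one angle of a long circuit be found in much
less time than it takes to write the circuit down? We answer both in the
affirmative.

On the level of scalar functions, Hamiltonian simulation asks for a circuit which
approximates
\begin{equation}\label{w}
  w(z):=e^{\frac{\tau}{2}(z-z^{-1})}=e^{i\tau\sin\theta},\qquad z=e^{i\theta}.
\end{equation}
Our rule is to choose a small $\delta>0$ and an integer $N$ somewhat larger than
$\tau$, to iterate
\begin{equation}\label{dP}
  x_{n-1}=\frac{2n}{\tau}\,\frac{x_n}{1+x_n^2}-x_{n+1},
  \qquad x_{N+1}=0,\quad x_N=\delta,
\end{equation}
and to use the angles $\arctan x_n$, $|n|\le N$. We prove that the resulting
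circuit has error at most $14(1+\tau)\sqrt N\,\delta$, up to a global sign, even
when (\ref{dP}) is run in fixed point arithmetic with a logarithmic number of bits
(Theorem \ref{T1}). No amplitude amplification is required. The number of queries is
of optimal order, and the angles are produced, in the order in which they are
applied, with $O(N)$ operations and logarithmic space (Theorem \ref{T2}). In answer
to the second question we show that, for a circuit longer by a bounded factor, and
also for a general class of non-oscillatory targets, $p$ bits of the $n$th angle
can be computed in time polynomial in $p$ and the bit length of the input
(Theorem \ref{T3}).

A local rule exists because the logarithmic derivative of (\ref{w}) is rational. In
the theory of orthogonal polynomials such weights are called semi-classical, and by
a method of Freud \cite{Fr} their recurrence coefficients obey nonlinear difference
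equations. For the weight $e^{\tau\cos\theta}$ on the unit circle the reflection
coefficients $r_n$ satisfy the discrete Painlev\'e II equation of Periwal and Shevitz
\cite{PS}. Forrester and Witte \cite{FW} derived this by Freud's method for a family
of complex weights. The substitution $r_n=i(-1)^nx_n$ turns that equation into the
recurrence in (\ref{dP}). We need the converse implication in quantitative form:
every finitely supported real sequence which nearly satisfies the recurrence nearly
produces a constant multiple of $w$. We then show that the multiple is automatically
close to $\pm1$. The linearisation of (\ref{dP}) is Miller's algorithm for the
Bessel functions $J_n(\tau)$ \cite{Ga}, which ends with a normalisation of the whole
sequence. The nonlinear recurrence needs no such step.

Section 2 collects the formulae we require for products of rotations and relates
them to circuits. The recurrence (\ref{dP}) is analysed in Section 3. Single angles
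are treated in Section 4, by deforming the contour in the Riemann--Hilbert
description of the inverse transform.

\section{Products of Rotations on the Unit Circle}

The material of this section is standard \cite{AMT,Li}. Let $\TT$ be the unit circle
and put $f^*(z):=\overline{f(1/\bar z)}$. By the exponents of a function on $\TT$ we
mean the integers $k$ for which its Fourier coefficient $[z^k]f$ is non-zero. Matrix
norms are operator norms. We abbreviate
\[
  (a,b):=\begin{pmatrix}a&b\\-b^*&a^*\end{pmatrix},\qquad
  Z:=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad S:=e^{i\theta Z/2}.
\]
With a complex sequence $\{x_n\}_{n\in\ZZ}$ we associate the matrices
\[
  R_n:=\frac{(1,x_n)}{\sqrt{1+|x_n|^2}},\qquad
  T_n:=(1,x_nz^n),\qquad
  \hat T_n:=\frac{T_n}{\sqrt{1+|x_n|^2}}=S^nR_nS^{-n}.
\]
For real $x_n$ the matrix $R_n$ is the rotation with angle $\psi_n:=\arctan x_n$.
The nonlinear Fourier transform of the sequence is the product
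\begin{equation}\label{M}
  M=(a,b):=\cdots\hat T_{-1}\hat T_0\hat T_1\cdots ,
\end{equation}
which is unitary on $\TT$. Our sequences will be finitely supported or exponentially
decreasing, and since $\|\hat T_n-I\|\le|x_n|$ the product converges uniformly on
$\TT$. If $x_n=0$ for $|n|>N$ the corresponding signal processing sequence is
\begin{equation}\label{U}
  U:=R_{-N}SR_{-N+1}S\cdots SR_N=S^NMS^N=(z^Na,b).
\end{equation}

Split (\ref{M}) as $M=M_-M_+$, where $M_-=(a_-,b_-)$ contains the factors with $n<m$
and $M_+=(a_+,b_+)$ those with $n\ge m$. From
\begin{equation}\label{step}
  T_n\,(A,B)=(A-x_nz^nB^*,\;B+x_nz^nA^*)
\end{equation}
and induction, $a_\pm$ have exponents $\le0$, $b_-$ has exponents $<m$, $b_+$ has
exponents $\ge m$, and
\begin{equation}\label{lead}
  a_+(\infty)=\prod_{n\ge m}(1+|x_n|^2)^{-1/2},\qquad [z^m]b_+=x_m\,a_+(\infty).
\end{equation}
The maximum principle gives $|a_+|\le1$ for $|z|\ge1$. The second column of
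$M_-=MM_+^{-1}$ reads
\begin{equation}\label{split}
  b_-=ba_+-ab_+,\qquad a_-^*=a^*a_++b^*b_+ .
\end{equation}
Transposition in the anti-diagonal reverses products and fixes each $T_n$. Hence the
reflected sequence $\{x_{-n}\}$ has the transform
\begin{equation}\label{refl}
  \big(a^*(1/z),\,b(1/z)\big).
\end{equation}

We now recall the connection with circuits \cite{LC17,LC19}. A Hamiltonian $H$ is
given by a self-inverse unitary $\mathcal O$ and an orthogonal projection $\Pi$,
with $H=\Pi\mathcal O\Pi$ on the range of $\Pi$. The unitary
$W:=-i(2\Pi-I)\mathcal O$ satisfies
\[
  \tfrac12(W-W^{-1})=-i\,\Pi\mathcal O\Pi+i\,(I-\Pi)\mathcal O(I-\Pi),
\]
so $w(W)$ acts on the range of $\Pi$ as $e^{-i\tau H}$. Let the $R_n$ act on one
additional qubit, and replace the $2N$ factors $S$ in (\ref{U}) alternately by the
controlled operations ${\rm diag}(W,I)$ and ${\rm diag}(I,W^{-1})$. On an eigenvector
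of $W$ with eigenvalue $e^{i\theta}$ these act as $e^{\pm i\theta/2}S$, so the
circuit acts as $U$. It makes $2N$ queries to $\mathcal O$. Put
\begin{equation}\label{Ma}
  M_\alpha:=(\cos\alpha,\;w\sin\alpha).
\end{equation}
If $\|U-\sigma M_{\pi/2}\|\le\epsilon$ on $\TT$ with a fixed sign $\sigma$, then by
the spectral theorem the circuit maps $|1\rangle\otimes\phi$ to within $\epsilon$ of
$\sigma|0\rangle\otimes e^{-i\tau H}\phi$, for every unit vector $\phi$ in the range
of $\Pi$. Our task is therefore to find a sequence with this property.

\section{The Discrete Painlev\'e II System}

In this section $\tau>0$, and $\{x_n\}$ is real and finitely supported. We write
\begin{equation}\label{res}
  \alpha:=\sum_n\psi_n,\qquad
  e_n:=\sqrt{1+x_n^2}\,\Big[\frac{nx_n}{1+x_n^2}-\frac\tau2(x_{n+1}+x_{n-1})\Big],
  \qquad \eta:=\pi\sum_n|e_n| .
\end{equation}
Thus $e_n$ measures the failure of the recurrence at the site $n$. Our first result
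says that these local errors add, and are not amplified.

\begin{proposition}\label{P1}
On $\TT$ we have $\|M-M_\alpha\|\le\eta$.
\end{proposition}

\begin{proof}
We differentiate the product using a Lax matrix of Ablowitz--Ladik type \cite{AL}.
Let $\xi:=\frac12(z+z^{-1})$ and
\[
  V_n:=\frac\tau2\begin{pmatrix}\xi+d_n&p_n\\p_n^*&-\xi-d_n\end{pmatrix},\qquad
  d_n:=x_nx_{n+1},\qquad p_n:=x_nz^{n+1}-x_{n+1}z^n .
\]
The $(1,1)$ and $(1,2)$ entries of $\frac2\tau(V_{n-1}T_n-T_nV_n)$ are respectively
\begin{gather*}
  d_{n-1}-d_n-x_nz^{-n}p_{n-1}-x_nz^np_n^*=0,\\
  (2\xi+d_{n-1}+d_n)x_nz^n+p_{n-1}-p_n=(1+x_n^2)(x_{n+1}+x_{n-1})z^n ,
\end{gather*}
and the $(2,2)$ and $(2,1)$ entries follow from these by $z\mapsto1/z$. Let $X_n$ be
the off-diagonal matrix with upper entry $z^n$ and lower entry $z^{-n}$. Since
$zT_n'=nx_nX_n$, we obtain
\[
  z\hat T_n'=V_{n-1}\hat T_n-\hat T_nV_n+e_nX_n .
\]
For large $|n|$ we have $V_n=\frac\tau2\xi Z$. In the product rule for (\ref{M}) the
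terms containing the $V_n$ therefore telescope to $\frac\tau2\xi[Z,M]$. Each
remaining term is $e_n$ times a matrix which is unitary on $\TT$, and so
\[
  \Big\|\frac{dM}{d\theta}-\frac{i\tau}2\cos\theta\,[Z,M]\Big\|\le\sum_n|e_n| .
\]
With $E:=\exp(\frac{i\tau}{2}\sin\theta\,Z)$, the left side is the norm of the
derivative of $E^{-1}ME$. Integrating from $0$ to $\theta\in[-\pi,\pi]$ gives
$\|M-EM(1)E^{-1}\|\le\eta$. At $z=1$ the factors of $M$ are the plane rotations
$R_n$. Hence $M(1)=(\cos\alpha,\sin\alpha)$ and $EM(1)E^{-1}=M_\alpha$.
\end{proof}

It remains to control the single number $\alpha$. The next inequality shows that
$\cos\alpha$ must be small as soon as the sequence is of appreciable size at a site
where the Fourier coefficients of $w$ are negligible.

\begin{proposition}\label{P2}
For all $m\in\ZZ$ and $\mu>0$,
\begin{equation}\label{sat}
  |\cos\alpha|\;|\sin\psi_m|\prod_{n>m}\cos\psi_n\le\eta+e^{\tau\sinh\mu-m\mu}.
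\end{equation}
\end{proposition}

\begin{proof}
Split the product at $m$. The $(1,2)$ entry of $MM_+^{-1}$ is $b_-$, and that of
$M_\alpha M_+^{-1}$ is $wa_+\sin\alpha-b_+\cos\alpha$. By Proposition \ref{P1} they
differ by at most $\eta$ on $\TT$. Since $[z^m]b_-=0$, it follows that
\[
  |\cos\alpha|\,\big|[z^m]b_+\big|\le\eta+\big|[z^m](wa_+)\big| .
\]
By (\ref{lead}) the left side is that of (\ref{sat}). On the circle $|z|=e^\mu$ we
have $|w|\le e^{\tau\sinh\mu}$ and $|a_+|\le1$, so Cauchy's estimate bounds the last
term by $e^{\tau\sinh\mu-m\mu}$.
\end{proof}

To specify where the recurrence should start we introduce, for $k\ge\tau$,
\[
  \Lambda(k):=\int_\tau^k\arccosh\frac y\tau\,dy
  =k\arccosh\frac k\tau-\sqrt{k^2-\tau^2}.
\]

\begin{theorem}\label{T1}
Let $\tau>0$ and $0<\delta<1$, and let $K,N$ be integers with
\begin{equation}\label{KN}
  K>\tau,\qquad\Lambda(K)\ge\log(1/\delta),\qquad N\ge2K-\tau .
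\end{equation}
Fix $u$ with $0\le u\le\delta/(3N^3)$. Let $\langle y\rangle$ denote $y$ rounded
towards zero to a multiple of $u$, with $\langle y\rangle=y$ if $u=0$. Put
$x_{N+1}=0$, $x_N=\delta$ and
\begin{equation}\label{round}
  x_{n-1}=\Big\langle\frac{2n}\tau\,\frac{x_n}{1+x_n^2}\Big\rangle-x_{n+1}
  \qquad(n=N,N-1,\ldots,-N+1).
\end{equation}
Choose $\sigma=\pm1$ so that $\sigma\sin\alpha\ge0$. Then the product (\ref{U})
satisfies, for all real $\theta$,
\begin{equation}\label{main}
  \left\|U-\sigma\begin{pmatrix}0&e^{i\tau\sin\theta}\\
  -e^{-i\tau\sin\theta}&0\end{pmatrix}\right\|\le14(1+\tau)\sqrt N\,\delta .
\end{equation}
\end{theorem}

\begin{proof}
Note that $N>K>\tau$, so $N\ge2$. Set $x_n=0$ for $|n|>N$. We first estimate $\eta$.
At $n=0$ the recurrence gives $x_{-1}=-x_1$. The rounding is an odd function, so
induction gives
\begin{equation}\label{sym}
  x_{-n}=(-1)^nx_n .
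\end{equation}
The same induction shows that (\ref{round}) holds at $n=-N$ with $x_{-N-1}=0$. For
$1\le n\le N$ we have $|x_{n-1}|\le|x_{n+1}|+n/\tau$, and therefore
$|x_n|\le1+N^2/\tau$ for all $n$. Consequently
\[
  |e_n|\le\Big(2+\frac{N^2}\tau\Big)\frac{\tau u}2\le N^2u\qquad(|n|\le N).
\]
These terms have sum at most $\delta$. The only other non-zero terms are
$|e_{\pm(N+1)}|=\tau\delta/2$, so
\begin{equation}\label{eta}
  \eta\le\pi(1+\tau)\delta .
\end{equation}

Next put $\rho:=(2N)^{-1/2}$ and $\mu:=\arccosh(K/\tau)$. We claim that
$|x_n|\ge\rho$ for some $n\in[K,N]$. Suppose not. Then for $K<n\le N$,
\[
  \frac n{1+x_n^2}\ge n(1-\rho^2)\ge K+\tfrac12 .
\]
Assume for such an $n$ that $x_n\ge\delta$ and $x_n\ge e^\mu x_{n+1}$, as is true
for $n=N$. Since $x_n/\tau\ge\delta/N\ge u$, the recurrence gives
\[
  x_{n-1}\ge2x_n\cosh\mu+\frac{x_n}\tau-u-e^{-\mu}x_n\ge e^\mu x_n ,
\]
so the assumption passes to $n-1$. Now $\mu(N-K)\ge\mu(K-\tau)\ge\Lambda(K)$, and we
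arrive at $x_K\ge\delta e^{\Lambda(K)}\ge1>\rho$. This contradiction proves the
claim.

Let $m\ge K$ be the largest index with $|x_m|\ge\rho$. Then
\[
  |\sin\psi_m|\prod_{n>m}\cos\psi_n\ge\rho(1+\rho^2)^{-N/2}\ge\rho e^{-1/4}
  \ge\frac1{2\sqrt N},
\]
while $e^{\tau\sinh\mu-m\mu}\le e^{-\Lambda(K)}\le\delta$. Proposition \ref{P2} gives
\begin{equation}\label{cos}
  |\cos\alpha|\le2\sqrt N(\eta+\delta).
\end{equation}
Finally $\|M_\alpha-\sigma M_{\pi/2}\|\le\sqrt2\,|\cos\alpha|$ and
$S^NM_{\pi/2}S^N=M_{\pi/2}$. By (\ref{U}) and Proposition \ref{P1} the left side of
(\ref{main}) is thus at most $\eta+2\sqrt{2N}(\eta+\delta)$. The result follows from
(\ref{eta}), because $\pi/\sqrt2+2\sqrt2(\pi+1)<14$.
\end{proof}

The sequence is far from its linearisation. For example, $\tau=1$ and
$\delta=10^{-3}$ permit $K=6$ and $N=11$. The values $x_{11},x_{10},\ldots,x_0$ are
then approximately
\[
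  0.001,\ 0.022,\ 0.44,\ 6.60,\ 1.93,\ -0.88,\ -7.89,\ -0.36,\ 5.31,\ 1.46,\
  -3.44,\ -1.99,
\]
and the $23$ angles have the sum $\alpha\approx1.5707$.

We turn to the cost of the construction.

\begin{theorem}\label{T2}
Let $\tau\ge1$, $0<\epsilon\le\frac12$ and $L:=\log(2\tau/\epsilon)$. The circuit of
Section 2 implements $e^{-i\tau H}$ to within $\epsilon$, up to a global sign, with
one additional qubit and $2N$ queries, where
\begin{equation}\label{Nb}
  N=\tau+O\Big(\tau^{1/3}L^{2/3}+\frac L{\log(e+L/\tau)}\Big).
\end{equation}
The tangents $x_N,x_{N-1},\ldots,x_{-N}$ of its angles are generated by
(\ref{round}), with $O(1)$ arithmetic operations on $O(L)$-bit integers for each
angle, and $O(L)$ bits of memory in all.
\end{theorem}

\begin{proof}
A change of $\tau$ by at most $\epsilon/2$ changes $w$ on $\TT$ by at most
$\epsilon/2$, so we may assume that $\tau$ is a dyadic rational with $O(L)$ bits. Let
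$\delta\le1/e$ be a power of two and put $\ell:=\log(1/\delta)$. We have
$\Lambda(\tau+y)\ge\frac y2\arccosh(1+\frac y{2\tau})$. Moreover $\arccosh(1+s)$ is
comparable to $\sqrt s$ for $0\le s\le1$ and to $\log(e+s)$ for $s\ge1$. Treating
the cases $\ell\le\tau$ and $\ell\ge\tau$ separately, we see that (\ref{KN}) holds
for
\[
  K=\lceil\tau+y\rceil,\qquad N=\lceil2K-\tau\rceil,\qquad
  y=c\Big(\tau^{1/3}\ell^{2/3}+\frac\ell{\log(e+\ell/\tau)}\Big),
\]
whenever $c$ exceeds an absolute constant. In particular $y$ need only be computed
up to a bounded factor. As $N=O(\tau+\ell)=O(\tau/\delta)$, the right side of
(\ref{main}) is $O(\tau^{3/2}\delta^{1/2})$. This is at most $\epsilon/2$ for some
$\delta$ with $\ell=O(L)$, which gives (\ref{Nb}).

Take $u$ to be the largest power of two not exceeding $\delta/(3N^3)$. All $x_n$ are
then multiples of $u$, and $|x_n|\le1+N^2/\tau$, so they have $O(L)$ bits. A step of
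(\ref{round}) consists of a bounded number of additions and multiplications and one
integer division. Apart from the fixed parameters, only $n$, $x_n$ and $x_{n+1}$ are
retained.
\end{proof}

By (\ref{Nb}) the number of queries is
$O\big(\tau+\log(1/\epsilon)/\log(e+\tau^{-1}\log(1/\epsilon))\big)$, which is the
optimal order \cite{GSLW}. The leading term is also the best possible for sequences
of the form (\ref{U}), whatever single qubit gates are used. Indeed the entries of
$U$ are trigonometric polynomials of degree at most $N$ and modulus at most $1$, so
by Bernstein's inequality their derivatives are at most $N$. Comparison with $w$ at
$\theta=0$ and $\theta=\epsilon^{1/3}/\tau$ then forces
$N\ge(1-O(\epsilon^{2/3}))\tau$.

\section{The Riemann--Hilbert System}

The recurrence reaches a given angle only by passing through its predecessors. To
reach it directly we use the inverse transform. Let $b$ be analytic near $\TT$, with
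$|b|\le\frac12$ on $\TT$, and put
\begin{equation}\label{outer}
  a(z):=\exp\Big(\frac1{4\pi}\int_{-\pi}^\pi\frac{z+e^{i\theta}}{z-e^{i\theta}}
  \log\big(1-(bb^*)(e^{i\theta})\big)\,d\theta\Big),\qquad|z|>1 .
\end{equation}
Then $a$ continues across $\TT$, $aa^*+bb^*=1$, $a(\infty)>0$, and
$\sqrt3/2\le|a|\le1$ for $|z|\ge1$. The ratio $r:=b/a$ satisfies $|r|\le1/\sqrt3$ on
$\TT$. Let $P_{\ge n}$ and $P_{<n}$ be the projections of $L^2(\TT)$, taken with
normalised measure, onto the indicated exponents. With a complex parameter $t$
consider the system
\begin{equation}\label{sys}
  B=tP_{\ge n}(rA),\qquad A=1-tP_{<0}(r^*B).
\end{equation}
For $|t|<\sqrt3$ it has a unique solution in $L^2$, given by the Neumann series. We
define $x_n(t):=[z^n]B$ and $x_n:=x_n(1)$. The function $x_n(t)$ is analytic, and
\begin{equation}\label{an}
  |x_n(t)|\le4\qquad(|t|\le\tfrac32).
\end{equation}
The system (\ref{sys}) is the Riemann--Hilbert factorisation of \cite{AMT,ALMTW},
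and decay estimates related to the following one appear in \cite{DLNW}. We include a
proof of the form that we need.

\begin{proposition}\label{P3}
The sequence $\{x_n\}$ is the unique exponentially decreasing sequence with transform
$(a,b)$. With $b_k:=[z^k]b$ it satisfies
\begin{equation}\label{decay}
  |x_n|\le3\beta_n,\qquad\beta_n:=\sum_{|k|\ge|n|}|b_k| .
\end{equation}
\end{proposition}

\begin{proof}
Let $A_n,B_n$ solve (\ref{sys}) with $t=1$, and put $C_n:=A_n+r^*B_n$ and
$D_n:=B_n-rA_n$. The system says precisely that $A_n-1$, $B_n$, $C_n$, $D_n$ have
exponents $<0$, $\ge n$, $\ge0$, $<n$ respectively. In $L^2$ we have
$\|A_n\|\le\frac32$ and $\|C_n\|\le2$, and
\[
  [z^0]C_n=\langle C_n,A_n\rangle=\|A_n\|^2+\|B_n\|^2\ge1 .
\]
Apply (\ref{step}) to $(A_{n+1},B_{n+1})$, with an undetermined number $x$ in place
of $x_n$. The functions $C$ and $D$ belonging to the new pair are
$C_{n+1}-xz^nD_{n+1}^*$ and $D_{n+1}+xz^nC_{n+1}^*$. All four conditions at the index
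$n$ hold if $x=-[z^n]D_{n+1}/[z^0]C_{n+1}$. By uniqueness this $x$ equals $x_n$, so
\begin{equation}\label{rec}
  (A_n,B_n)=T_n\,(A_{n+1},B_{n+1}),\qquad|x_n|\le\|D_{n+1}\| .
\end{equation}
The relation $aa^*+bb^*=1$ gives the identities
\begin{equation}\label{ids}
  bC_n+aD_n=B_n/a^*,\qquad a^*C_n-b^*D_n=A_n/a .
\end{equation}

For $n\ge0$, only the $b_k$ with $k\ge n$ contribute to $B_n=P_{\ge n}(bA_n/a)$.
Hence $|x_n|\le\|B_n\|\le\sqrt3\beta_n$. For $n<0$ the first identity in (\ref{ids})
gives $aD_{n+1}=-P_{<n+1}(bC_{n+1})$. Only the $b_k$ with $k\le n$ contribute to this,
so $\|D_{n+1}\|\le4\beta_n/\sqrt3$. This proves (\ref{decay}).

The same estimates show that $(A_n,B_n)\to(1,0)$ in $L^2$ as $n\to\infty$, and that
$D_n\to0$ as $n\to-\infty$. In the latter limit the second identity in (\ref{ids})
gives $A_n/a-1/a(\infty)=-P_{<0}(b^*D_n)\to0$, whence
$(A_n,B_n)\to(a,b)/a(\infty)$. By (\ref{rec}) this limit is $\prod T_n$, and
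normalising the determinant gives $\prod\hat T_n=(a,b)$.

Conversely, split any exponentially decreasing sequence with transform $(a,b)$ at the
index $n$. Since $1/a$ has exponents $\le0$, (\ref{split}) shows that
$(a_+,b_+)/a_+(\infty)$ satisfies the four conditions. By (\ref{lead}) the $n$th term
of the sequence is then $x_n$.
\end{proof}

It follows that the omission of the terms with $|n|>N$ changes the transform, on
$\TT$, by at most
\begin{equation}\label{trunc}
  \sum_{|n|>N}|x_n|\le6\sum_{|k|>N}(|k|-N)|b_k| .
\end{equation}
The length of the circuit is thus governed by the ordinary Fourier tail of the
target. We consider two cases.

\medskip\noindent
{\it Case I: $b=w/2$.} Here $(a,b)=M_{\pi/6}$. Let $\delta\le1/e$, let $K$ be as in
(\ref{KN}), and put $\mu=\arccosh(K/\tau)$. Then $\mu\ge\Lambda(K)/K\ge1/K$, and
Cauchy's estimate gives $|b_k|\le\frac12\delta e^{-\mu(|k|-K)}$. Thus (\ref{trunc})
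with $N=K$ is at most $6\delta/\mu^2\le6K^2\delta$. Since
$ZM_\alpha^{-1}Z=M_\alpha$ and $M_{\pi/6}^3=M_{\pi/2}$, the truncated sequence
satisfies
\begin{equation}\label{amp}
  \|UZU^{-1}ZU-M_{\pi/2}\|\le18K^2\delta .
\end{equation}
This is one round of amplitude amplification. It simulates $H$ with $6K$ queries,
which is again the optimal order.

The sequence of Case I satisfies (\ref{sym}) and the recurrence in (\ref{dP}) for all
$n\in\ZZ$. To see this, take $u=0$, a small $\delta$ and the least $K,N$ in Theorem
\ref{T1}, and let the seed $x_N$ vary over $[-\delta,\delta]$. The sum $\alpha$ is a
continuous odd function of the seed, so by (\ref{cos}) it takes the value $\pi/6$.
For that seed the transform $(\tilde a,\tilde b)$ is within $\pi\tau\delta$ of
$M_{\pi/6}$, and by the maximum principle $\tilde a$ has no zeros in $|z|\ge1$. As in
the last paragraph of the preceding proof, the finite sequence is given by
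(\ref{sys}) with $\tilde b/\tilde a$ in place of $r$. It therefore converges termwise
to $\{x_n\}$ as $\delta\to0$.

\medskip\noindent
{\it Case II: sectorial targets.} Fix a rational $\lambda\in(0,\frac12]$ and a finite
non-empty set $\Theta$ of rational multiples of $\pi$. Put
\[
  v(\theta):={\rm dist}(\theta,\Theta+2\pi\ZZ),\qquad
  \Omega:=\{e^{i\theta+y}:|y|\le2\lambda v(\theta)\}.
\]
We call $b$ sectorial if it is analytic in a neighbourhood of $\Omega$ and
$|b|\le\frac12$ on $\Omega$. Nothing is assumed about the size of the neighbourhood.

For example, take $\Theta=\{0,\pi\}$ and $\lambda=\frac14$. Since
$\tanh|y|\le\frac12\tan v(\theta)$ on $\Omega$, the function $(z-z^{-1})/2i$ maps
$\Omega$ into the double sector $|{\rm Im}\,x|\le\frac12|{\rm Re}\,x|$. The functions
\begin{equation}\label{ex}
  f(x)=\erf x,\qquad e^{-x^2},\qquad\frac{1-e^{-x^2}}x,\qquad\tanh x
\end{equation}
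are bounded there. Hence $b=c_0f(\kappa\sin\theta)$ is sectorial for every
$\kappa\ge1$, with an absolute constant $c_0>0$, and the corresponding block of the
circuit approximates $c_0f(-\kappa H)$. These are targets for the sign function,
eigenstate filtering, matrix inversion and the Fermi--Dirac function respectively
(cf.\ \cite{GSLW,Yi}). They are also bounded for $|{\rm Im}\,x|\le1$, so
(\ref{trunc}) is at most $\epsilon$ for some $N=O(\kappa\log(2\kappa/\epsilon))$.

\medskip
To treat the two cases together let $n\ge0$, and in Case I put
\[
  \lambda:=\tfrac12,\qquad\theta_0:=\arccos\min(1,n/\tau),\qquad
  v(\theta):=|\theta|-\theta_0\quad(|\theta|\le\pi),
\]
with $v$ extended periodically. In both cases $v$ is piecewise linear, with slopes
$\pm1$ and a bounded number of pieces in each period. From now on constants are
absolute in Case I and depend only on $\Theta$ and $\lambda$ in Case II. The essential
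inequality is
\begin{equation}\label{desc}
  |r(z)z^{-n}|\le1\qquad\text{for }z=e^{i\theta+\lambda_1v(\theta)},\quad
  0\le\lambda_1\le2\lambda .
\end{equation}
In Case II this holds because $|z|\ge1$. In Case I it suffices to check that
$\tau\cos\theta\sinh(\lambda_1v)\le n\lambda_1v$. If $v<0$ this follows from
$\tau\cos\theta\ge n\ge0$. If $v\ge0$ we may assume $|\theta|<\pi/2$. Then
$\tau\cos\theta\le n\cos v$, and
$\cos v\sinh(\lambda_1v)\le\lambda_1\cos v\sinh v\le\lambda_1v$.

Let $\Gamma$ and $\Gamma^*$ be the anticlockwise contours
$e^{i\theta+\lambda v(\theta)}$ and $e^{i\theta-\lambda v(\theta)}$. Let $\gamma$ be
the anticlockwise arc of $\TT$ on which $v<0$, which is empty in Case II. For real
$t\in(0,\frac14]$ put
\[
  s:=trz^{-n},\qquad\nu:=1+\frac{t^2}3,\qquad
  \Delta(z):=\exp\Big(\frac{\log\nu}{2\pi i}\int_\gamma\frac{d\zeta}{\zeta-z}\Big).
\]
The function $\Delta$ is elementary. It satisfies $\Delta(\infty)=1$ and
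$\nu^{-1}\le|\Delta|\le\nu$, and on $\gamma$ its inner boundary value is $\nu$ times
its outer one. Let $\chi=1$ where $v>0$ and $\chi=1/\nu$ where $v<0$, and set
\[
  \omega:=\chi s\Delta^2\ \text{ on }\Gamma,\qquad
  \omega:=\chi s^*\Delta^{-2}\ \text{ on }\Gamma^* .
\]
By (\ref{desc}) we have $|\omega|\le2t$. The deformation which follows, including the
use of $\Delta$, is that of Deift and Zhou \cite{DZ}. Olver and Trogdon \cite{OT} have
used such deformations to obtain uniformly accurate numerical methods. Here we need
a version with estimates explicit enough to bound the number of bit operations.

\begin{proposition}\label{P4}
There is a rational constant $t_0\in(0,\frac14]$ such that, for $n\ge0$ and
$0<t\le t_0$,
\begin{equation}\label{series}
  \Delta(0)\,x_n(t)=\sum_{k=0}^\infty I_k,\qquad
  I_k:=\int\prod_{j=1}^{2k+1}
  \frac{\omega(\zeta_j)\,d\zeta_j}{2\pi i\,(\zeta_j-\zeta_{j-1})},
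\end{equation}
where $\zeta_0=0$, $\zeta_j\in\Gamma$ for odd $j$, and $\zeta_j\in\Gamma^*$ for even
$j>0$. We have $|I_k|\le4^{-k}$. For $h>0$, the integral of the modulus of the
integrand over the set where $|v|\le h$ in at least one variable is at most
$(2k+1)4^{-k}\sqrt h$.
\end{proposition}

\begin{proof}
Let $A,B$ solve (\ref{sys}), and put
\begin{equation}\label{four}
  \tilde B:=z^{-n}B,\qquad C:=A+s^*\tilde B,\qquad\tilde D:=\tilde B-sA .
\end{equation}
Then $\tilde B$ and $C$ belong to the Hardy space of the disc, with
$\tilde B(0)=x_n(t)$. Likewise $A$ and $\tilde D$ belong to that of the exterior, with
$A(\infty)=1$ and $\tilde D(\infty)=0$. The relations (\ref{four}) continue all four
functions analytically across $\TT$. In Case I they continue to $\CC\setminus\{0\}$.
In Case II, $\tilde B$ continues to the outer half of $\Omega$ and $A$ to the inner
half. Define
\[
  G:=\begin{cases}\tilde B\Delta&\text{inside }\Gamma,\\
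  \tilde D\Delta&\text{outside }\Gamma,\ |z|>1,\\
  \tilde D\Delta/\nu&\text{outside }\Gamma,\ |z|<1,\end{cases}
  \qquad
  F:=\begin{cases}A/\Delta&\text{outside }\Gamma^*,\\
  C/\Delta&\text{inside }\Gamma^*,\ |z|<1,\\
  C/(\nu\Delta)&\text{inside }\Gamma^*,\ |z|>1.\end{cases}
\]
The factors $\nu$ cancel the jump of $\Delta$ on $\gamma$. Thus $G$ is analytic off
$\Gamma$ and $F$ is analytic off $\Gamma^*$. Both are bounded, and $G(\infty)=0$,
$F(\infty)=1$.

The jumps, inner value minus outer value, are $\omega F$ for $G$ on $\Gamma$ and
$\omega G$ for $F$ on $\Gamma^*$. Where $v>0$ this is immediate from (\ref{four}).
Where $v<0$ we are in Case I, so $1+ss^*=\nu$, and it follows from
\[
  \nu\tilde B-\tilde D=sC,\qquad C-\nu A=s^*\tilde D .
\]
The boundary values are continuous except at the ends of $\gamma$, where boundedness
suffices for Cauchy's formula. Hence
\begin{equation}\label{FG}
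  G(z)=\int_\Gamma\frac{\omega F\,d\zeta}{2\pi i(\zeta-z)},\qquad
  F(z)=1+\int_{\Gamma^*}\frac{\omega G\,d\zeta}{2\pi i(\zeta-z)} .
\end{equation}
Iteration of these equations for $G(0)=\Delta(0)x_n(t)$ generates (\ref{series}).

For the estimates, let $\zeta=e^{i\theta+\lambda_1v(\theta)}$ and
$\zeta'=e^{i\theta'-\lambda_2v(\theta')}$ with
$\lambda_1,\lambda_2\in[\lambda/2,2\lambda]$. Write $v,v'$ for $v(\theta),v(\theta')$.
If they have the same sign, then $\log|\zeta|$ and $\log|\zeta'|$ differ by at least
$\frac\lambda2(|v|+|v'|)$. Otherwise $\theta$ and $\theta'$ differ modulo $2\pi$ by at
least $|v|+|v'|$. Both points lie in a fixed annulus, so for a constant $c>0$
\begin{equation}\label{ker}
  |\zeta-\zeta'|\ge c\,(|v|+|v'|).
\end{equation}
Since $\int_0^\infty y^{-1/4}(y+y')^{-1}dy=\pi\sqrt2\,(y')^{-1/4}$, and $|v|$ has
boundedly many linear pieces,
\[
  \int_{-\pi}^\pi\frac{|v(\theta)|^{-1/4}\,d\theta}{|v(\theta)|+|v'|}=O(|v'|^{-1/4}).
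\]
Bound the modulus of the integrand of $I_k$ by means of (\ref{ker}), and integrate
from both ends of the chain towards a chosen variable $\zeta_j$, starting from
$1=O(|v|^{-1/4})$. What remains is at most $(c't)^{2k+1}|v|^{-1/2}$ for a constant
$c'$. The integral of $|v|^{-1/2}$ is $O(1)$ over a period and $O(\sqrt h)$ over the
set $|v|\le h$. Both bounds follow if $t_0$ is small enough. As $F$ is bounded, the
remainder in the iteration of (\ref{FG}) tends to zero by the same estimate.
\end{proof}

The integrands in (\ref{series}) are bounded and analytic on the scale of the
distance to the zeros of $v$, uniformly in $n$, $\tau$ and $b$. This allows them to
be integrated with few nodes.

\begin{theorem}\label{T3}
There is a deterministic algorithm which, given $n\in\ZZ$ and $p\ge1$, computes $x_n$
to within $2^{-p}$, with the following running time.

In Case I, with $\tau$ a dyadic rational, the time is polynomial in $p$ and the bit
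lengths of $n$ and $\tau$.

In Case II, given an oracle which evaluates $b$ on $\Omega$ to a prescribed number of
bits, the time is polynomial in $p$ and the bit length of $n$. The polynomial depends
only on $\Theta$ and $\lambda$.
\end{theorem}

\begin{proof}
We may assume $n\ge0$. In Case I this is by (\ref{sym}). In Case II it is by
(\ref{refl}) and the uniqueness in Proposition \ref{P3}, since $b(1/z)$ is sectorial
with respect to $-\Theta$.

We first compute $x_n(t)$, for a rational $t\in(0,t_0]$, with error $O(2^{-q})$. By
Proposition \ref{P4} we may keep only the terms $k\le q$ of (\ref{series}), and in
each variable omit the set $|v|\le h$, for any $h$ comparable to $4^{-q}$. Divide the
remaining range of $\theta$, geometrically towards the zeros of $v$, into $O(q)$
intervals $J$ such that $v$ is linear on $J$ and $|J|\le c_1\min_J|v|$. Here $c_1$ is
a small constant. There is a constant factor of freedom in these choices, so no exact
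comparison with $\theta_0$ is needed.

On each $J$ the parametrisation $e^{i\theta\pm\lambda v(\theta)}$ continues
analytically to the concentric disc of radius $2|J|$. The function $v$ is Lipschitz.
So if $c_1$ is small, each point of the image has the form
$e^{i\varphi\pm\lambda_1v(\varphi)}$, with $\varphi$ real,
$\lambda_1\in[\lambda/2,2\lambda]$, and $v(\varphi)$ within a factor of $2$ of the
values of $v$ on $J$. By (\ref{desc}), $\omega$ is analytic and bounded there. By
(\ref{ker}) each kernel is $O(4^q)$. The integrand of $I_k$ is therefore analytic in
each variable on these discs, and is bounded by $2^{O(q^2)}$.

The $m$-point Gauss--Legendre rule on $J$ has positive weights and is exact for
polynomials of degree less than $2m$. By Taylor's theorem its error is $O(4^{-2m}|J|)$
times the bound on the disc. Apply it to one variable after another. With a suitable
$m=O(q^2)$ the total error, summed over $k\le q$, is $O(2^{-q})$. Each contour now
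carries $O(q^3)$ nodes. Since the kernel in (\ref{series}) couples only consecutive
variables, the multiple sum for $I_k$ is evaluated by $2k$ matrix--vector products
and one scalar product of this size. The entries are of size at most $2^{O(q)}$, so
it is enough to know them, and to calculate, to $O(q^2)$ bits.

In Case I the entries are elementary functions of the nodes, and are computed to this
precision in time polynomial in $q$ and the bit lengths of $n$, $\tau$ and $t$. In
Case II we also need $b$, which the oracle supplies, and $a(\zeta)$ at the nodes
$\zeta\in\Gamma$. The values on $\Gamma^*$ then follow by reflection. We use
(\ref{outer}). The function $\log(1-bb^*)$ is analytic and bounded on $\Omega$. On the
smaller region $|y|\le\frac\lambda4v(\theta)$ the kernel of (\ref{outer}) is analytic
and $O(4^q)$. Omit the set $v\le2^{-q'}$ from the integral and apply the same graded
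quadrature. This gives $\log a(\zeta)$ with error $O(4^q2^{-q'})$ from $O(q'^2)$
nodes, and a suitable $q'=O(q^2)$ suffices. Throughout, Cauchy's estimate on the discs
shows that polynomially many bits suffice for the nodes themselves.

It remains to pass to $t=1$. Let $Q$ be the polynomial which interpolates $x_n(t)$ at
the points $t_j=jt_0/l$, $1\le j\le l$. By Hermite's formula and (\ref{an}),
\[
  |x_n(1)-Q(1)|=\Big|\oint_{|t|=3/2}\frac{x_n(t)}{t-1}
  \prod_{j=1}^l\frac{1-t_j}{t-t_j}\,\frac{dt}{2\pi i}\Big|
  \le12\Big(\frac45\Big)^l .
\]
The Lagrange weights which express $Q(1)$ through the values $x_n(t_j)$ have absolute
sum at most $(2l/t_0)^{l-1}/(l-1)!\le(2e/t_0)^l$. We can therefore take $l=O(p)$ and
$q=O(p)$.
\end{proof}

An accuracy of order $\epsilon/N$ in each $x_n$ is enough for a circuit of length
$O(N)$ with error $\epsilon$. Thus any specified rotation of the simulation circuit
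(\ref{amp}) can be computed in time polynomial in $\log(2\tau/\epsilon)$. The
functions (\ref{ex}) are evaluated on the sector in polynomial time, by power series
for $|x|=O(p)$ and otherwise by their limiting forms. For these targets, then, any
specified rotation can be computed in time polynomial in $\log(2\kappa/\epsilon)$.

\section{Concluding Remarks}

Our results use the analytic form of the target. They do not improve the bound
$O(d\log^2d)$ of \cite{NSYL} for an arbitrary polynomial given by its coefficients.
Nor do they compute the angles of the truncated Jacobi--Anger series. The recurrence
(\ref{dP}) selects its own polynomial approximation to $w$, together with the
complementary polynomial, and neither is ever written down.

Two questions are left open. Berry, Motlagh, Pantaleoni and Wiebe \cite{BMPW} halve
the number of queries when ${\rm diag}(W,W^{-1})$ can be applied at the cost of a
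single query. We do not know a local recurrence for the angles of their circuit.
Secondly, the logarithmic derivative of $e^{i\varphi(\theta)}$ is rational for every
real trigonometric polynomial $\varphi$, and one expects an analogue of Proposition
\ref{P1} with a member of the discrete Painlev\'e II hierarchy. Such a recurrence has
several seeds. Can they again be chosen without tuning?

\end{document}
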